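\documentclass[11pt]{article}

\usepackage[english]{babel}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsthm,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Switching lemma}

\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\RR{\mathbb{R}}
\def\im{\operatorname{im}}
\def\tr{\operatorname{tr}}

\title{Pseudoclassical systems and the Dirac conjecture:\\ absence of fermionic counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove, for pseudoclassical mechanics, Dirac's conjecture that first-class constraints do not change the physical state. No condition is placed on the intermediate steps of the Dirac algorithm. When constraints are required to vanish on all Grassmann-valued solutions, the infinitesimal statement holds for every system, regular or not. The finite statement holds whenever these solutions fill a smooth surface with a fixed number of free multipliers. If roots of even constraints are extracted, as in the known bosonic counterexamples, the conjecture can fail, but a complete set of odd first-class constraints still generates gauge transformations. In this sense there are no fermionic counterexamples. The extra mode of the model proposed as one by Valenzuela is a gauge mode. We show that in quadratic systems such modes can be given any frequencies, and that for fermions they only add a constant to the quantum Hamiltonian.
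\end{abstract}

\tableofcontents

%%%%%%
\section{Introduction}
%%%%%%

In a gauge theory one initial state evolves into many final states. Dirac \cite{Dirac} proposed to regard all of them as the same physical state. He argued that the primary first-class constraints (FCC) generate transformations among such states, and conjectured that the secondary ones do so as well. The usual counting of degrees of freedom rests on this conjecture.

There are well-known bosonic counterexamples \cite{Cawley,HT}. They involve \textit{ineffective} constraints, such as $p^2\approx0$, which are replaced by their roots \cite{GP,MZ}. There are also proofs under additional hypotheses. Reference \cite{CGS} treats systems having only FCC. The proof of \cite{HTZ,HT} assumes rank conditions and that the algorithm does not mix the two classes of constraints. Cabo and Louis-Martinez \cite{CL} require every constraint to be effective in the form in which it appears. Gitman and Tyutin \cite{GT} require the constraint structure to be the same at all points and to agree with that of the quadratic approximation. Di Stefano \cite{DS} proposed not to extract roots, and Rothe and Rothe \cite{RR} obtained the gauge symmetries in this way for purely first-class systems whose brackets close level by level. These results all depend on the structure of the constraint chains.

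The situation for fermions has been disputed. Valenzuela \cite{V1} proposed a pseudoclassical model as a fermionic counterexample, and quantized it with the secondary FCC as a boundary condition, a method developed further in \cite{V2}. The motivation is the claim that the massless Rarita--Schwinger field propagates an additional spin-$\frac12$ mode \cite{VZ}. It has recently been argued that the conjecture cannot be justified for that field, because its constraint classes mix \cite{ARVZ}.

Our aim is to settle the question for general systems with finitely many commuting and anticommuting variables. More precisely, we obtain three results.
\begin{enumerate}
\item If constraints are required to vanish on all Grassmann-valued solutions, every observable commutes with every FCC. No regularity is assumed (Theorem \ref{T1}).
\item If these solutions fill a smooth final surface, the finite transformations generated by FCC are gauge transformations. Ineffective constraints, changes of rank and mixing of classes are allowed along the algorithm (Theorem \ref{T2}).
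\item Even if roots have been extracted and the conjecture fails for some even constraints, it holds for a complete set of odd ones (Theorem \ref{T3}).
\end{enumerate}
The mechanism is simple. The conjecture is always true for the linearized equations, and a linearized solution multiplied by a parameter of square zero is an exact solution. Every odd parameter has square zero.

Several of our tools are borrowed. The description of gauge freedom in terms of control theory is found in \cite{LS}. Cutting off a solution in time is the standard way of studying the degeneracy of the covariant symplectic form, see \cite{Kh}. Our normal form is an elementary version of those used for differential-algebraic equations \cite{KM}, and the notion of linearization stability comes from general relativity \cite{FM}.

We shall also see that the gauge fixing and the quantization found in \cite{V1} extend to all quadratic fermionic systems, although their interpretation has to be changed.

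%%%%%%
\section{Two readings of the Dirac conjecture}\label{sec:two}
%%%%%%

The test used in \cite{V1} asks whether a FCC $\chi$, multiplied by an arbitrary function $\epsilon(t)$, generates a symmetry of the equations of the total Hamiltonian. No secondary FCC passes this test. Indeed, take $\epsilon(t)=(t-t_0)\epsilon_0$. At $t_0$ the state is unchanged, so the change of its velocity must come from a change of the multipliers. Hence $\chi$ acts there as a combination of primary constraints. This fact is familiar from electrodynamics, and it is the reason why symmetry generators are chains of constraints \cite{Cas,Pons,Pitts,Rus}.

Dirac's own statement concerns states at a given time. We say that two states are \textit{gauge related} if they are the values, at the same time, of two solutions which coincide up to some earlier time. They are \textit{gauge equivalent} if they are joined by a finite sequence of gauge related pairs. An \textit{observable} is a function taking equal values on gauge related states. Only observables can be predicted from the initial data. The conjecture says that FCC map each state to a gauge equivalent one. This is the statement violated in \cite{Cawley,HT}, and the one we study. It makes no use of the extended Hamiltonian.

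The model of \cite{V1} shows the difference. Its Lagrangian and its total Hamiltonian, after removing the second-class constraints, are
\be\label{model}
L=i(\theta-\dot\lambda)\zeta\,,\qquad H_T=\theta\pi_\lambda+\pi_\theta\nu\,,
\ee
with all variables odd. The FCC are $\pi_\theta$, primary, and $\pi_\lambda$, secondary. The solutions have $\zeta=0$ and $\theta=\dot\lambda$, with $\lambda(t)$ arbitrary. Let $\kappa$ be a smooth function with
\be\label{kappa}
\kappa(t)=0\quad\hbox{for } t\leq a\,,\qquad \kappa(t)=1\quad\hbox{for } t\geq b\,,
\ee
where $a<b$. The solution $\lambda=\kappa(t)\epsilon$ agrees with the zero solution in the past, and it ends at $(\theta,\lambda)=(0,\epsilon)$. This is the displacement generated by $\pi_\lambda$ alone. Thus \eqref{model} fails the symmetry test but satisfies Dirac's statement. The question is whether a nonlinear or irregular fermionic system can violate the latter.

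%%%%%%
\section{Hamiltonian formulation}\label{sec:ham}
%%%%%%

Let $\Lambda=\Lambda_N$ be the real Grassmann algebra with $N$ generators. A \textit{state over $\Lambda$} is a tuple $z=(q,p,\theta)$, where $q$ and $p$ have even entries and $\theta$ has odd entries. Its \textit{body}, obtained by setting the generators to zero, ranges over an open set. Phase space functions are smooth in $(q,p)$ and polynomial in $\theta$, and they are evaluated by Taylor expansion in the nilpotent parts \cite{DeWitt}. The customary factors of $i$ are absorbed in the odd variables. We take $N$ even, which is no restriction since $\Lambda_N\subset\Lambda_{N+1}$.

On variations $w,w'$ of the state, the symplectic form is
\be
\sigma(w,w')=w_p\cdot w'_q-w'_p\cdot w_q+g_{\alpha\beta}\,w_\theta^\alpha\, w_\theta'^{\,\beta}\,,
\ee
where $g$ is a real, symmetric and invertible matrix. The form $\sigma$ is antisymmetric and takes even values. An even function $G$, possibly with coefficients in $\Lambda$, defines a vector field $X_G$ and a bracket by
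\be
\sigma(w,X_G)=dG(w)\,,\qquad \{f,G\}=df(X_G)\,.
\ee
A function $\chi$ of definite parity generates transformations through $G=\chi\epsilon$, where the constant $\epsilon$ has the parity of $\chi$.

The total Hamiltonian is the even function $H_T=H(z)+\phi_a(z)u^a$, with primary constraints $\phi_a$ and multipliers $u^a$. A \textit{solution over $\Lambda$} is a smooth curve $\gamma=(z,u)$, defined on an open interval, such that
\be\label{eom}
\dot z=X_{H_T}(z,u)\,,\qquad \phi_a(z)=0\,.
\ee
Nothing is assumed about $H$ and $\phi_a$. In particular every Lagrangian $L(Q,\dot Q)$ is covered, even if its Legendre transform is irregular. One introduces coordinates $Y$ for the velocities, and takes $H=Y\cdot P_Q-L(Q,Y)$ with primary constraints $P_Y$.

For fixed $\Lambda$ this is an ordinary constrained system. Let $\tau:\Lambda\to\RR$ give the coefficient of the product of all the generators. Since $N$ is even, a monomial and its complementary monomial have the same parity. The pairing $\tau(\alpha\beta)$ is therefore nondegenerate on the even and on the odd part of $\Lambda$. It follows that
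\be
\Omega:=\tau\circ\sigma\,,\qquad h:=\tau\circ H_T\,,
\ee
are a real symplectic form and a real total Hamiltonian for the finitely many components of $z$ and $u$. Equations \eqref{eom} are the Euler--Lagrange equations of $\int(\frac12\Omega(z,\dot z)-h)\,dt$.

%%%%%%
\section{Linearized dynamics}\label{sec:lin}
%%%%%%

Fix a solution $\gamma$. A \textit{Jacobi field} is a solution $x=(w,\mu)$ of the linearization of \eqref{eom} along $\gamma$, on some open subinterval. The linearized equations read $Px=0$, where the first-order operator $P$ is defined by
\be\label{P}
x'\cdot Px=\Omega(w',\dot w)-h''_{\gamma(t)}(x',x)\,.
\ee
Since the Hessian $h''$ is symmetric,
\be\label{green}
x'\cdot Px-x\cdot Px'=\frac{d}{dt}\,\Omega(w',w)\,.
\ee
Hence $P$ equals its formal adjoint $P^\dagger$, and $\Omega(w',w)$ is constant for two Jacobi fields. We call them \textit{orthogonal} if this constant vanishes.

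\subsection{Normal form}

Consider any operator $P=A(t)\frac{d}{dt}+B(t)$ with smooth real matrix coefficients. We claim that every open interval contains an open subinterval $J$ on which
\be\label{nf}
S\,P\,T=P_0:=\mathbf{1}\oplus\Big(\frac{d}{dt}+D(t)\Big)\oplus 0\,.
\ee
Here $S$ and $T$ are matrix differential operators whose inverses are also differential operators, and some blocks may be absent.

We argue by induction on the number of rows. After shrinking the interval, $A$ has constant rank, and multiplying $P$ on both sides by invertible matrix functions we can make $A=\mathbf{1}\oplus0$. The rows and columns that do not meet this unit block contain no derivatives. Call them algebraic. If they all vanish identically, $P$ has the form \eqref{nf}. Otherwise one of them has an entry $\beta(t)$ which, on a smaller interval, is nowhere zero.

Suppose the row of $\beta$ is algebraic. We clear the rest of that row by column operations with function coefficients, which keep $P$ of first order. We then clear the rest of the column of $\beta$ by row operations whose coefficients are differential operators. These change no other entry, because $\beta$ is now alone in its row. If it is the column of $\beta$ that is algebraic, we exchange the roles of rows and columns. After a rescaling and a permutation we obtain $1\oplus P'$, where $P'$ is of first order and has one row less. This proves the claim.

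For the operator \eqref{P}, we call such a $J$ a \textit{regular interval}. The union of the regular intervals is open and dense. On $J$ the Jacobi fields are $T(0,y_2,y_3)$, where $\dot y_2+Dy_2=0$ and $y_3$ is arbitrary. Therefore a Jacobi field defined near a point of $J$ agrees, near that point, with one defined on all of $J$.

\subsection{Switching on a Jacobi field}

Let $J$ be regular and $[a,b]\subset J$. Suppose that $x$ is a Jacobi field on $J$ which is orthogonal to all Jacobi fields on $J$. With $\kappa$ as in \eqref{kappa}, the function $f=P(\kappa x)$ is supported in $[a,b]$. By \eqref{P}, every Jacobi field $x'$ on $J$ satisfies
\be\label{orth}
x'\cdot f=\dot\kappa\,\Omega(w',w)=0\,.
\ee

Write $Sf=(f_1,f_2,f_3)$, and let $\Psi$ be an invertible solution of $\dot\Psi+D\Psi=0$. The solutions of $P_0^\dagger y=0$ are $y=(0,(\Psi^{-1})^{\mathsf T}c,y_3)$, with $c$ constant and $y_3$ arbitrary. Since $P_0^\dagger=T^\dagger PS^\dagger$, each $S^\dagger y$ is a Jacobi field. Integrating \eqref{orth} gives $\int y\cdot Sf\,dt=0$, that is,
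\be
f_3=0\,,\qquad \int_a^b\Psi^{-1}f_2\,dt=0\,.
\ee
Consequently
\be
\hat x:=T\Big(f_1\,,\ \Psi(t)\int_a^t\Psi^{-1}f_2\,dt'\,,\ 0\Big)
\ee
is supported in $[a,b]$ and satisfies $P\hat x=f$. Setting $\tilde x=\kappa x-\hat x$, we obtain the following.

\begin{lemma}
Let $J$ be a regular interval, and let $a<b$ be points of $J$. If a Jacobi field $x$ on $J$ is orthogonal to all Jacobi fields on $J$, there is a Jacobi field $\tilde x$ on $J$ with $\tilde x=0$ for $t\leq a$ and $\tilde x=x$ for $t\geq b$.
\end{lemma}

By \eqref{green}, the orthogonality is also necessary.

\subsection{Infinitesimal gauge transformations}\label{sec:inf}

Let $\gamma$ be a solution over $\Lambda$, and form $\Lambda'$ by adding two generators $\xi,\xi'$. A variation over $\Lambda'$ splits into four components, of \textit{types} $1,\xi,\xi',\xi\xi'$, according to the new generators it contains. The linearized equations along $\gamma$ do not involve $\xi$ or $\xi'$. Hence each component of a Jacobi field is again a Jacobi field.

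If $x$ is of type $\xi$, $\xi'$ or $\xi\xi'$, the product of any two of its entries vanishes, and Taylor expansions stop at first order. For such $x$,
\be\label{exact}
\gamma+x\ \hbox{ is a solution}\quad\Longleftrightarrow\quad x\ \hbox{ is a Jacobi field}.
\ee

In the absence of regularity we use the following definitions. A \textit{constraint} is a function $\chi$ of definite parity that vanishes on every solution, over every Grassmann algebra. Put $\epsilon=\xi$ if $\chi$ is odd, and $\epsilon=\xi\xi'$ if it is even. We say that $\chi$ is \textit{first class along} $\gamma$ if the displaced states are still admissible data. This means that, for each $t_0$, the state $z(t_0)+X_{\chi\epsilon}(z(t_0))$ is the value at $t_0$ of a solution $\gamma+x$, defined near $t_0$, with $x$ of type $\epsilon$. In section \ref{sec:final} we check that these are Dirac's definitions when the solutions fill a smooth surface.

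Let $\chi$ be such a constraint. Regard $\gamma$ as a solution over $\Lambda'$, and let $t_0$ belong to one of its regular intervals $J$. If $x'$ is any Jacobi field on $J$, we can multiply it by two further generators, and by \eqref{exact} we get an exact solution. Since $\chi$ vanishes on this solution, $d\chi(w')=0$. Thus
\be\label{null}
\Omega(w',X_{\chi\epsilon})=\tau\big(d\chi(w')\,\epsilon\big)=0\,.
\ee

The first-class property and \eqref{exact} provide a Jacobi field $x$ near $t_0$, of type $\epsilon$, with $w(t_0)=X_{\chi\epsilon}$. Extend it to $J$. By \eqref{null} at $t_0$, it is orthogonal to all Jacobi fields on $J$. Apply the lemma with $a<b<t_0$, keep the component of $\tilde x$ of type $\epsilon$, and extend it by zero to the past. Adding it to $\gamma$ gives an exact solution. This solution coincides with $\gamma$ up to the time $a$, and passes through the displaced state at $t_0$.

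An observable $f$ then satisfies $\{f,\chi\}\epsilon=0$ at $z(t_0)$. Since $z(t_0)$ does not contain the new generators, $\{f,\chi\}$ vanishes there, and by continuity it vanishes at all times. We have proved:

\begin{theorem}\label{T1}
In an arbitrary system \eqref{eom}, let $\chi$ be a constraint that is first class along a solution $\gamma$. For $t$ in an open dense set, the states $z(t)$ and $z(t)+X_{\chi\epsilon}(z(t))$ are gauge related. Every observable $f$ satisfies $\{f,\chi\}=0$ along the whole of $\gamma$.
\end{theorem}

Replacing $\xi$ by an odd element of $\Lambda$ is an algebra homomorphism, and so it maps solutions to solutions. For odd $\chi$ the theorem thus holds with any odd parameter. As its square vanishes, the displacement is already the finite transformation.

%%%%%%
\section{The final constraint surface}\label{sec:final}
%%%%%%

We now assume that the algorithm has a regular outcome, without asking how it was reached. A \textit{final surface} $C$ is defined by equations $c^i=0$, where the $c^i$ have definite parities and form part of a coordinate system. We write $C(\Lambda)$ for the manifold of its states over $\Lambda$. We require that the $\phi_a$ vanish on $C$, and that at each $z\in C(\Lambda)$ the general solution of $\{c^i,H_T\}=0$ be
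\be\label{mult}
u=U(z)+V(z)\,v\,.
\ee
Here $U$ and $V$ are phase space functions, $V(z)$ is injective, and $v$ is a tuple of free multipliers of fixed parities. The solutions lying in $C$ are then given by
\be\label{control}
\dot z=X_0(z)+Z(z)\,v(t)\,,
\ee
where $v(t)$ is arbitrary and the vector fields are tangent to $C$. As usual, a FCC of $C$ is a function $\chi$ that vanishes on $C$ and for which $X_{\chi\epsilon}$ is tangent to $C$. This vector then belongs to
\be
K_z:=\{\,n\in T_zC(\Lambda)\ :\ \Omega(w,n)=0\ \hbox{ for all } w\in T_zC(\Lambda)\,\}\,.
\ee

We need to describe the Jacobi fields along a solution in $C$ that are \textit{tangent}, meaning that $dc^i(w)=0$ at all times. Let $\psi^i(z,u)=\{c^i,H_T\}$. Linearizing $\dot c^i=\psi^i$ gives $d\psi^i(w,\mu)=0$. Differentiating $\psi^i(z,U+Vv)=0$ along $w$ gives the same equation for $\mu_0=dU(w)+dV(w)v$. Now $\psi$ is affine in $u$, and its linear part has kernel $\im V$. Hence
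\be\label{dv}
\mu=\mu_0+V\,\delta v
\ee
for a unique smooth $\delta v(t)$. The tangent Jacobi fields are thus exactly the solutions of the linearization of \eqref{control}. Those with $\delta v=0$ will be called \textit{rigid}. They exist along the entire solution, and at any time each vector of $T_{z(t)}C(\Lambda)$ is the value of exactly one of them.

We call $C$ \textit{exhaustive} if it contains every solution over every $\Lambda$. This is automatic if each $c^i$ is a combination, with smooth coefficients, of the equations of motion and their time derivatives. In the exhaustive case all Jacobi fields are tangent, by \eqref{exact}. The constraints of section \ref{sec:inf} are then the functions vanishing on $C$. The rigid fields show that they are first class along all solutions exactly when they are FCC of $C$.

\subsection{Finite gauge transformations}

Let $C$ be any final surface. Let $\gamma$ be a solution in $C(\Lambda)$, with free multipliers $v(t)$, all of whose Jacobi fields are tangent. Fix a time $t_1$, put $z_1=z(t_1)$, and choose a basis $n_1,\dots,n_d$ of $K_{z_1}$. Take a regular interval $J$ earlier than $t_1$, and $a<b$ in $J$.

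Let $x_j$ be the rigid field with $w_j(t_1)=n_j$. It is orthogonal to all rigid fields, as one sees at $t_1$. Therefore $w_j(t)\in K_{z(t)}$ for all $t$, and $x_j$ is orthogonal to all Jacobi fields on $J$. The lemma gives a Jacobi field $\tilde x_j$, which is tangent by hypothesis. Its $\delta v$ in \eqref{dv} is a function $\rho_j(t)$ supported in $[a,b]$.

For $y\in C(\Lambda)$ near $z_1$ and small $s\in\RR^d$, define $\Phi(y,s)$ as follows. Evolve $y$ backwards from $t_1$ to $a$ with the multipliers $v$, and then forwards to $t_1$ with the multipliers $v+s^j\rho_j$. By construction $\Phi(y,s)$ is gauge related to $y$, and
\be\label{Phi}
\Phi(y,0)=y\,,\qquad \frac{\partial\Phi}{\partial s^j}(z_1,0)=n_j\,.
\ee
For any $(y,s)$, the vector $\partial\Phi/\partial s^j$ is the final value of a tangent Jacobi field that vanishes at $t=a$. By \eqref{green}, this field is orthogonal to the rigid fields along the same solution. Hence
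\be\label{inK}
\frac{\partial\Phi}{\partial s^j}(y,s)\in K_{\Phi(y,s)}\,.
\ee

Equations \eqref{Phi} and \eqref{inK} give $\dim K_y\geq d$ for $y$ near $z_1$. The dimension of a kernel is upper semicontinuous, so $\dim K_y=d$ there. Being the kernel of a closed two-form of constant rank, $K$ is integrable. For small $s$, the map $s\mapsto\Phi(y,s)$ is a $d$-dimensional immersion tangent to $K$, and so it covers a neighborhood of $y$ in its leaf. The gauge equivalence classes thus cut each leaf into disjoint open sets. Since a leaf is connected, it lies in a single class. We conclude:

\begin{theorem}\label{T2}
Let $C$ be a final surface.
\begin{enumerate}
\item[(i)] Suppose that all Jacobi fields along one solution in $C(\Lambda)$ are tangent. Then each point of that solution has a neighborhood in $C(\Lambda)$ where $K$ has constant dimension and each leaf of $K$ consists of gauge equivalent states.
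\item[(ii)] If $C$ is exhaustive, this holds near every point and for every $\Lambda$. Hence every finite transformation generated by FCC maps each state to a gauge equivalent one.
\end{enumerate}
\end{theorem}

The constancy of the rank of $\Omega$ on the final surface, which is usually assumed, is here a consequence. The local converse of the theorem is standard. The vectors $Zv$ lie in $K$ and the flow of $X_0$ preserves $K$, so within a foliation chart the motion of the leaves does not depend on $v$.

Part (i) with $\Lambda=\RR$ concerns ordinary mechanics. It says that the conjecture can fail near a solution only if some linearized solution leaves $C$. At an equilibrium it is therefore enough that the quadratic approximation have the same \textit{total number} of constraints as $C$. In \cite{GT} the entire constraint structure is required to agree and to be constant.

A simple example shows that the hypotheses are weaker than the earlier ones. With six even canonical pairs, take
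\be
H=p_1q_2+p_2q_3+\tfrac12e^{-q_4}p_1^2\,,\qquad \phi=(p_3,\ p_4,\ p_5,\ p_6+q_5p_1)\,.
\ee
Since $\dot p_3=-p_2$ and $\dot p_2=-p_1$, the surface $p_1=\dots=p_6=0$ is exhaustive, and all four multipliers are free on it. Theorem \ref{T2} applies. However, $\phi_2$ produces the ineffective constraint $e^{-q_4}p_1^2$. Moreover $\{\phi_3,\phi_4\}=-p_1$, so the rank of the primary brackets on the primary surface jumps at every point of $C$. The hypotheses of \cite{CL,GT,RR} are not met.

\subsection{The odd constraints}

The classical counterexamples \cite{HT,Cawley} are
\be\label{cex}
L=\tfrac12e^{q_2}\dot q_1^2\,,\qquad L=\dot q_1\dot q_3+\tfrac12q_2q_3^2\,.
\ee
Their final surfaces, obtained by extracting roots, contain all real solutions but are not exhaustive. The first system has the solution $q_1=\xi\xi't$, $q_2=0$, which violates $p_1\approx0$. The second has $q_3=\xi\xi't$, $q_1=q_2=0$, which violates $q_3\approx0$ and $p_1\approx0$. These are precisely the FCC for which the conjecture fails. We now show that this cannot be imitated with odd constraints, however they are coupled to such bosons.

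Let $C$ be a final surface with the following property:
\be\label{hyp}
\hbox{every solution over $\Lambda_1$ whose body lies in $C$ is contained in $C$.}
\ee
Over $\Lambda_1$ all even variables are real. Thus \eqref{hyp} allows any extraction of roots or choice of branch among the even constraints. It holds whenever the odd constraints follow from the equations of motion together with the even ones, that is, whenever none has been added by hand.

Let $z_1\in C(\RR)$, and let $\gamma$ be the real solution with $v=0$ that passes through $z_1$ at $t_1$. Let $\mathcal T$ be the real space of odd directions tangent to $C$ at $z_1$. The Hamiltonian vectors of the odd $c^i$ form a basis of its $g$-orthogonal space $\mathcal T^\perp$. Hence $d=\dim(\mathcal T\cap\mathcal T^\perp)$ is the corank, at $z_1$, of the matrix of brackets of the odd $c^i$. The Hamiltonian vector of any odd FCC lies in $\mathcal T\cap\mathcal T^\perp$, so at most $d$ odd FCC are independent at $z_1$. When the constraints can be separated into two classes, $d$ is the usual number of odd FCC. Choose a basis $n_1,\dots,n_d$ of $\mathcal T\cap\mathcal T^\perp$.

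Regard $\gamma$ as a solution over $\Lambda_2$, with generators $\xi,\xi'$, and choose $J$, $a$, $b$ as before. By \eqref{exact} and \eqref{hyp}, the Jacobi fields of types $\xi$ and $\xi'$ are tangent. The rigid field $x_j$ with $w_j(t_1)=\xi n_j$ is of type $\xi$, so $\Omega$ pairs it only with components of type $\xi'$. At a given time, such a component of a Jacobi field has the same $w$ as a rigid field of type $\xi'$. The value of the latter at $t_1$ is $\xi'n'$ with $n'\in\mathcal T$, and $g(n',n_j)=0$. Hence $x_j$ is orthogonal to \textit{all} Jacobi fields on $J$, including those that are not tangent.

We apply the lemma and keep the component of type $\xi$. It is tangent, and its $\delta v$ is $\xi\rho_j(t)$, where $\rho_j$ is real, is supported in $[a,b]$, and involves only the odd free multipliers.

Now take any $\Lambda$, any odd $\epsilon\in\Lambda$, and any $y\in C(\Lambda)$ with body near $z_1$. Evolve $y$ backwards from $t_1$ to $a$ with $v=0$, and forwards with $v=\epsilon\rho_j$. The solution depends smoothly on the even data and polynomially on the odd ones. Since $\epsilon^2=0$, the final state is
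\be\label{Y}
y+\epsilon\,Y_j(y)\,,\qquad Y_j(z_1)=n_j\,,
\ee
where the components of $Y_j$ are functions on $C$. This state is gauge related to $y$. Replacing $\epsilon$ by $s\epsilon$, with $s$ real, and arguing as in \eqref{inK}, we find $\epsilon Y_j(y)\in K_y$.

It remains to find the generator of \eqref{Y}. The tangent space of $C(\Lambda)$ is closed under multiplication by even elements of $\Lambda$. By the nondegeneracy of the pairing $\tau$, it follows that $\sigma(w,\epsilon Y_j)$ itself vanishes for tangent $w$. Complete the $c^i$ to coordinates $(c^i,r^k)$, and write, for arbitrary $w$,
\be
\sigma(w,\epsilon Y_j)=\big(dc^i(w)\,\alpha_{ij}(r)+dr^k(w)\,\beta_{kj}(r)\big)\,\epsilon\,.
\ee
This vanishes whenever $dc^i(w)=0$, for every $\Lambda$ and $\epsilon$, so $\beta_{kj}=0$. The odd functions $\chi_j=c^i\alpha_{ij}$ then satisfy $X_{\chi_j\epsilon}=\epsilon Y_j$ on $C$. They are FCC, and their finite transformations are \eqref{Y}. We have proved:

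\begin{theorem}\label{T3}
Let $C$ be a final surface satisfying \eqref{hyp}, let $z_1\in C(\RR)$, and let $d$ be the corank at $z_1$ of the matrix of brackets of the odd constraints. Near $z_1$ there are $d$ independent odd FCC, the largest possible number, whose finite transformations map each state to a gauge related one.
\end{theorem}

A choice of the odd FCC is unavoidable here, since one can always add to them odd multiples of an even FCC that violates the conjecture. The systems \eqref{cex} satisfy \eqref{hyp}, so the theorem becomes false if ``odd'' is replaced by ``even''.

%%%%%%
\section{Reduction and gauge fixing}\label{sec:red}
%%%%%%

Let $C$ be exhaustive, and let the primary constraints be independent, so that $Z$ is injective. Following \cite{V1}, impose one condition $\Gamma^\alpha=0$ for each free multiplier, such that the map $v\mapsto d\Gamma(Zv)$ is invertible. The preservation of these conditions determines $v$. The motion on $C'=C\cap\{\Gamma=0\}$ is therefore deterministic, for every such system.

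On the other hand $TC=TC'\oplus\im Z$ and $\im Z\subset K$. Hence $K'=K\cap TC'$ is a complement of $\im Z$ in $K$. It accounts for the secondary FCC, and it describes the additional modes of the gauge fixed theory. By Theorem \ref{T2}, states joined along $K'$ are gauge equivalent. They appear to be distinct because the gauge conditions exclude the solutions that interpolate between them. In the model \eqref{model}, the mode $\lambda_0e^{-i\omega t}$ is produced from rest by the solution $\lambda=\kappa(t)\lambda_0e^{-i\omega t}$.

\subsection*{Frequencies of the additional modes}

Suppose that $H$ is quadratic and the $\phi_a$ are linear. The even and odd sectors decouple, and each can be treated as a real vector space. The algorithm only differentiates and takes linear combinations, so it ends in an exhaustive linear subspace $C$. The construction of the $\rho_j$, applied to the zero solution, shows that every vector of $K$ is reached from $z=0$. By \eqref{green} no other vector is reached. Thus $K$ is the reachable subspace of the linear system \eqref{control}, and in particular it is invariant.

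Choose linear coordinates $(k,l)$ on $K$ such that $\im Z=\{k=0\}$. On $K$ we have $\dot k=A_1k+A_2l$. Every value of $k$ is reached from zero, so the pair $(A_1,A_2)$ is controllable. For any matrix $F$ we may choose linear gauge conditions that read $l=Fk$ on $K$. The additional modes then obey
\be\label{M}
\dot k=Mk\,,\qquad M=A_1+A_2F\,.
\ee

Wonham's theorem \cite{Wonham} states that, for a real controllable pair, every real monic polynomial of degree equal to the size of $A_1$ is the characteristic polynomial of $A_1+A_2F$ for some real $F$. We conclude that the entire spectrum of the additional modes can be prescribed by the choice of gauge. The model \eqref{model} has $A_1=0$ and $A_2=1$, and the complex gauge used in \cite{V1} is $F=-i\omega$.

%%%%%%
\section{Quantization}\label{sec:Qn}
%%%%%%

We now extend the quantization of \cite{V1} to all the quadratic systems of section \ref{sec:red} with only odd variables. Write $C'=W\oplus K'$. The form $g$ is nondegenerate on $W\simeq C/K$, which is the reduced phase space.

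Let $\mathcal D$ be the span of the Hamiltonian vectors of the primary constraints, so that $\mathcal D^\perp$ is the primary surface. Since $\mathcal D\cap C=\im Z$, we have $\mathcal D\cap C'=0$. Every linear form on $C'$ can therefore be written as $g(e,\cdot)$ with $e\in\mathcal D^\perp$. Choose vectors $e^j\in\mathcal D^\perp$ orthogonal to $W$ and dual to a basis $k_j$ of $K'$. The replacement $e^j\to e^j-\frac12g(e^j,e^m)k_m$ preserves these properties and makes $g(e^j,e^m)=0$.

The sum of $W$, $K'$ and the span of the $e^j$ is then a nondegenerate subspace of the primary surface. We denote the corresponding coordinates by $(\eta,\lambda^j,\pi_j)$, normalized so that $\{\lambda^j,\pi_m\}=-\delta^j_m$. The $\pi_j$ are the secondary FCC, and $C'$ is given by $\pi_j=0$.

For $w$ in this subspace the equations of motion give $\sigma(w,\dot z)=dH(w)$, with no multipliers. The gauge fixed theory is thus the unconstrained system defined by the restriction $H_{fix}$ of $H$, with the initial condition $\pi_j=0$. As this condition is preserved, $H_{fix}$ has no $\lambda\lambda$ or $\lambda\eta$ terms. By \eqref{M},
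\be
H_{fix}=H_{red}(\eta)+M^j{}_m\,\lambda^m\pi_j+(\hbox{terms }\eta\pi\hbox{ and }\pi\pi)\,.
\ee

Let $\hat\pi_j=-i\hbar\,\partial/\partial\lambda^j$ act on functions of $\lambda$ with values in a representation of the $\hat\eta$, and use antisymmetric ordering. The conditions $\hat\pi_j|\psi\rangle=0$ select the wave functions independent of $\lambda$. These are annihilated by the $\eta\pi$ and $\pi\pi$ terms, and on them $\frac12(\lambda^m\hat\pi_j-\hat\pi_j\lambda^m)=\frac{i\hbar}2\delta^m_j$. Hence
\be\label{shift}
\hat H_{fix}|\psi\rangle=\Big(\hat H_{red}+\frac{i\hbar}{2}\tr M\Big)|\psi\rangle\,.
\ee
Imposing the secondary FCC as initial conditions therefore gives exactly the states of the reduced phase space. The gauge choice multiplies all of them by the same factor $\exp(\frac t2\tr M)$. For the model \eqref{model}, $W=0$ and $M=-i\omega$. Equation \eqref{shift} then gives the single state of energy $\hbar\omega/2$ found in \cite{V1}, and identifies this energy as a gauge dependent constant.

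%%%%%%
\section{Conclusions and final remarks}
%%%%%%

We have shown that the validity of the Dirac conjecture does not depend on how the constraint chains are organized. It holds on any final surface that contains all the Grassmann-valued solutions. A counterexample requires that some linearized solutions be discarded. For even variables this is a natural thing to do, because these variables can be required to be real. For odd variables every linearized solution about a real background is an exact solution, and Theorem \ref{T3} shows that each independent odd FCC removes two odd directions of the phase space.

The computations of \cite{V1} fit into this picture, but that model is not a counterexample in Dirac's sense. Its failure of the symmetry test is shared by every system with a secondary FCC. Its additional mode is a gauge mode, whose frequency and energy are set by the gauge condition. A similar residual mode of a bosonic model is discussed in \cite{Rus}.

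On a spatial torus, the free massless Rarita--Schwinger action is a sum of quadratic odd systems, one for each pair of opposite momenta. Theorem \ref{T2} applies to each of them, so the mixing of constraint classes noted in \cite{ARVZ} is no obstacle. Mode by mode, the secondary constraints connect states that evolve from the same initial data. For quadratic systems this agrees with \cite{GT}. Our theorems extend it to nonlinear and irregular systems with finitely many variables. They do not cover interacting field theories or modes supported by spatial boundaries, where a version of the switching lemma for partial differential operators would be needed.

\end{document}
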